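\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\CB{{\mathcal B}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\om{\omega}
\def\ph{\varphi}
\def\bs{\backslash}
\def\tr{\operatorname{tr}}
\def\Min{\operatorname{Min}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\sq{/\!\!/}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{An Ihara formula in every dimension\\ for Garside and Helly groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
The geometric zeta function of a group counts conjugacy classes by length, weighted by Euler characteristics of centralizers.
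We prove that it is rational, and equal to an explicit alternating product of determinants, for all Helly groups and for central quotients of groups with a Garside action.
This includes cocompact lattices in buildings of type $\widetilde A_n$ for every $n$, braid groups modulo the center, cocompactly cubulated groups, and hyperbolic groups with arbitrary word metrics.
In dimension one the formula is that of Ihara and Bass.

{\bf MSC primary:} 11M41\\
{\bf secondary:} 20E42, 20F36, 20F65, 20F67, 51E24

\tableofcontents

\section*{Introduction}

Ihara's zeta function is an Euler product over the primitive conjugacy classes of a group acting on a tree.
The \emph{Ihara formula} \cite{Ihara,Bass} writes it as the determinant of a local operator, up to a factor given by the Euler characteristic.
In higher dimensions a conjugacy class closes a whole family of geodesics, and the Lefschetz formula used by Deitmar and Kang \cite{DK} shows that it should be weighted by an Euler characteristic of its centralizer.
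For a group $\Ga$ with a length function $\ell$ and a finite dimensional complex representation $\om$ this leads to the \emph{geometric zeta function}
\begin{equation}\label{zeta}
Z_\Ga(u)=\exp\Big(-\sum_{[\ga]}\chi\big(\Ga_\ga/\gen\ga\big)\,\tr\om(\ga)\,u^{\ell(\ga)}\Big).
\end{equation}
Here $[\ga]$ runs through the conjugacy classes of infinite order and $\Ga_\ga$ is the centralizer.

For lattices in $p$-adic groups, the rationality of series with such weights is derived in \cite{DK} from harmonic analysis on the ambient group.
For $\PGL_3$, Theorem 4.4 of that paper relates them to the edge and gallery zeta functions of \cite{KL,KLW}.
Kang \cite{Kang} has recently introduced the weight in the form \eqref{zeta} and has proved rationality, without an ambient group, for two-dimensional complexes of type $\widetilde A_2$.
Determinant identities for zeta functions of simplicial paths are due to Kang and Yu \cite{KY} for $\PGL_n$, and to Kang and Wang \cite{KW} for abstract complexes of type $\widetilde A_2$.
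All these results concern buildings.

We show that an Ihara formula for $Z_\Ga$ exists in every dimension and far beyond buildings. It reads
$$
Z_\Ga(u)=\prod_{j=1}^r\left(\frac{D_{jM}(u)}{(1-u^{\delta/jM})^{\chi(\Ga,\om)}}\right)^{(-1)^{j-1}\binom rj},
$$
where $D_N$ is the determinant of a local operator on the $N$-th subdivision of the space, and $r,M,\delta$ are integers attached to the action.
The formula holds for two classes of groups.
The first consists of the central quotients of groups with a Garside action. It contains the cocompact lattices in $\PGL_n$ and the braid groups modulo their centers.
The second consists of all Helly groups. It contains all hyperbolic groups and all cocompactly cubulated groups.
Torsion is allowed, no passage to a subgroup is needed, and $\om$ need not be unitary.
As a special case, the Euler product $\prod(1-u^{\ell(\ga_0)})$ of a torsion-free hyperbolic group is rational in a root of $u$ for the stable length of any word metric.
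By contrast, the conjugacy growth series of a non-elementary hyperbolic group is transcendental \cite{AC}.

Several determinants are needed for the following reason.
A single one weights $\ga$ by a count of the vertices of a contractible complex transversal to the axes of $\ga$.
Under $j$-fold subdivision this count is a polynomial in $j$, and its value at $j=0$ is the Euler characteristic in \eqref{zeta}.

Section 1 recalls what we need on Euler characteristics.
In Section 2 we construct the transversal complex and prove the statement on polynomials.
Sections 3 and 4 contain the Ihara formula for Garside actions and for Helly groups.
In Section 5 we specialize to $\PGL_n$, braid groups and hyperbolic groups.

\section{Euler characteristics}

If the $L^2$-Betti numbers of a group $H$ have a finite sum, we say that $\chi(H)$ \emph{exists} and define it as their alternating sum.
This is the usual rational Euler characteristic when a subgroup of finite index has a finite classifying space.
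We use the following standard facts, see Chapters 6 and 7 of \cite{Lueck}.
\begin{enumerate}[(E1)]
\item If $H'$ is a subgroup of index $m<\infty$ in $H$, or the quotient of $H$ by a normal subgroup of order $m<\infty$, then $\chi(H')=m\chi(H)$, and either side exists if the other does.
\item If $H$ has a central element of infinite order, then $\chi(H)=0$.
\item Let $H$ act on a contractible simplicial complex with finitely many orbits of simplices $\sigma$, and let all $\chi(H_\sigma)$ exist. Then $\chi(H)$ exists and equals $\sum_{\sigma\bmod H}(-1)^{\dim\sigma}\chi(H_\sigma)$.
\end{enumerate}
For an $H$-set $S$ with finitely many orbits put
$$
\chi(S\sq H)=\sum_{s\in H\bs S}\chi(H_s).
$$
By (E1), this number is multiplied by $m$ if $H$ is replaced by a subgroup of index $m$, or $S$ by an equivariant $m$-fold cover.

Let $G$ act on $S$ with finite stabilizers and finitely many orbits, and let $(\om,V_\om)$ be a finite dimensional representation.
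The space $C(S,\om)$ of all $F:S\to V_\om$ with $F(gx)=\om(g)F(x)$ is finite dimensional.
A $G$-invariant kernel $K$ acts on it by $KF(x)=\sum_yK(x,y)F(y)$.
If the sums converge absolutely, then
\begin{equation}\label{trace}
\tr K=\sum_{x\in G\bs S}\frac1{|G_x|}\sum_{g\in G}K(x,gx)\tr\om(g)
=\sum_{[g]}\tr\om(g)\sum_{x\in G_g\bs S}\frac{K(x,gx)}{|G_g\cap G_x|}.
\end{equation}

Put $\chi(\Ga,\om)=\sum_p(-1)^p\dim H^p(\Ga,V_\om)$.
Suppose that $\Ga$ acts properly and cocompactly on a simplicial complex in which every element of finite order, including $1$, has a contractible fixed set.
Applying \eqref{trace} to the identity on the cochains of the barycentric subdivision, we get Brown's formula \cite{Brown},
\begin{equation}\label{brown}
\chi(\Ga,\om)=\sum_{[\ga]\text{ of finite order}}\chi(\Ga_\ga)\tr\om(\ga).
\end{equation}

\section{The transversal complex}

In Sections 2 to 4 a \emph{lattice} is a non-empty partially ordered set in which any two elements have a meet $x\wedge y$ and a join $x\vee y$.

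\begin{definition}
A \emph{shifted lattice} is a lattice $L$ with an automorphism $\ph$ such that $x<\ph x$ for all $x$, and such that for any $x,y$ there is $n$ with $y\le\ph^nx$.
It is \emph{locally finite} if all intervals $[x,y]$ are finite.
The simplicial complex $\CB(L)$ has the $\ph$-orbits as vertices. A finite set of orbits is a simplex if its union is totally ordered.
\end{definition}

Let $L^{(k)}$ be the set of chains $x_0<\dots<x_k<\ph x_0$.
Then $L^{(k)}/\gen\ph$ is a $(k+1)$-fold cover of the set $\CB(L)_k$ of $k$-simplices.

Shifted lattices are the order-theoretic form of Garside structures, see \cite{HH}.
For Garside groups, $\CB(L)$ is Bestvina's complex, and part (c) below is due to \cite{Bestvina,CMW}.

\begin{lemma}\label{contr}
Let $L$ be a locally finite shifted lattice.
\begin{enumerate}[\rm (a)]
\item If $z>x$, then $z\wedge\ph x>x$.
\item If $x<y$ and $y\not\le\ph x$, then the open interval $(x,y)$ is contractible. In particular, the M\"obius function $\mu(x,y)$ vanishes.
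\item The complex $\CB(L)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n\ge1$ be minimal with $z\le\ph^nx$. Then $x<x\vee\ph^{1-n}z\le z\wedge\ph x$.

(b) By (a), the inequalities $z\ge z\wedge\ph x\le y\wedge\ph x$ hold inside $(x,y)$. They give a homotopy from the identity to a constant map.

(c) Let $K(L)$ be the complex of finite chains $x_0<\dots<x_k$ with $x_k\le\ph x_0$.
The order complex of an interval $[a,b]$ arises from its intersection with $K(L)$ by adding, for each pair $x<y$ as in (b), the chains with endpoints $x$ and $y$.
We do this in increasing order of the size of $[x,y]$.
Each step attaches the join of an edge with $(x,y)$ along the suspension of $(x,y)$, so by (b) it preserves the homotopy type.
Hence the part of $K(L)$ in any interval is contractible, and so is $K(L)$.

Under the simplicial map $K(L)\to\CB(L)$, the preimage of the closed simplex given by a $\ph$-stable chain $c$ is $K(c)$.
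This is contractible, as $c$ is itself a locally finite shifted lattice.
Quillen's fiber lemma \cite{Quillen} gives the claim.
\end{proof}

Following Bessis \cite{Bessis} we define the \emph{$N$-th subdivision}
$$
L_N=\{f:\Z\to L\ :\ f(i)\le f(i+1),\ f(i+N)=\ph f(i)\}.
$$
With the pointwise order and $\ph_Nf(i)=f(i+1)$ it is a shifted lattice, locally finite if $L$ is, and $\ph_N^N=\ph$.
The map $F\mapsto(F(i)(0))_i$ identifies $(L_M)_j$ with $L_{jM}$.
It sends a chain in $(L_N)^{(k)}\subset (L_N)_{k+1}$ to a sequence in $L$ with at least $k+1$ strict steps per period. Therefore $\dim\CB(L_N)\le\dim\CB(L)$.

\begin{lemma}\label{rot}
Let $g$ be an automorphism of $L$ commuting with $\ph$.
Let $f\in L_N$ and $n\in\Z$ satisfy $\ph_N^nf\le gf$, and assume that the image of $f$ consists of at most $t$ orbits of $\ph$.
Then there are $x\in L$, $a\in\Z$ and $1\le k\le t$ with $\ph^ax\le g^kx$ and $a/k\ge n/N$.
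\end{lemma}

\begin{proof}
For $x$ in the image of $f$ let $i(x)$ be the largest $i$ with $f(i)=x$, and put $F(x)=f(i(x)+n)$.
Then $F$ commutes with $\ph$, and we have $F(x)\le gx$ and $i(F(x))\ge i(x)+n$.
The map induced by $F$ on the $\ph$-orbits has a periodic point of period $k\le t$, say $F^k(x)=\ph^ax$.
It follows that $\ph^ax\le g^kx$ and $aN\ge kn$.
\end{proof}

For an automorphism $g$ commuting with $\ph$, let
$$
P_g=\{x\in L: x\le gx\}.
$$
This set is stable under $\wedge$, $\vee$, $g^{\pm1}$ and $\ph^{\pm1}$.
For $x,y\in P_g$ write $x\preceq y$ if $x\le g^ky$ for some, and then all large, $k\ge 0$.
This is a preorder compatible with meets and joins.
Let $Y_g=Y_g(L)$ be the set of its equivalence classes.

Assume $P_g\ne\emptyset$. Then $Y_g$ is a lattice on which $g$ acts trivially, and $P_g\to Y_g$ preserves meets and joins.
Every interval of $Y_g$ is the image of an interval of $P_g$.
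If $\ph x\preceq x$ for one $x$, then $Y_g$ is a point, since every element lies between two translates of $x$.
Otherwise $Y_g$ is a shifted lattice. We then call $g$ \emph{tight} and $\CB(Y_g)$ its \emph{transversal complex}.
For tight $g$ one has
\begin{equation}\label{subdiv}
Y_g(L_j)=Y_g(L)_j.
\end{equation}
Indeed, equivalence in $(P_g)_j$ is tested pointwise, so the left side injects into the right.
Given $y_0\le\dots\le y_{j-1}\le\ph y_0$ in $Y_g$ with lifts $x_i'$, the elements $x_0=x_0'$ and $x_i=(x_{i-1}\vee x_i')\wedge\ph x_0$ form a lift in $(P_g)_j$.

\begin{proposition}\label{poly}
Let a group $E$ act on a locally finite shifted lattice $Y$ with finitely many orbits, the shift being given by a central element $\ph\in E$.
Assume that $\chi(E_y)$ exists for all $y$.
Then
$$
p(j)=\frac1j\,\chi(Y_j\sq E)
$$
is a polynomial in $j\in\N$ of degree at most $\dim\CB(Y)$.
Moreover $\chi(E/\gen\ph)$ exists and equals $p(0)$.
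Thus for $r>\dim\CB(Y)$,
$$
\chi\big(E/\gen\ph\big)=\sum_{j=1}^r(-1)^{j-1}\binom rj\,p(j).
$$
\end{proposition}

\begin{proof}
The stabilizer of a chain in $Y^{(k)}$ has finite index in that of its first element, so all terms exist.
An element $f\in Y_j$ is the same as a non-empty set of indices $0\le i<j$ at which $f(i)<f(i+1)$, say $k+1$ of them, together with its chain of values in $Y^{(k)}$.
As $\ph$ acts freely,
$$
p(j)=\frac1j\sum_k\binom j{k+1}\chi(Y^{(k)}\sq E)=\sum_k\binom{j-1}k\,\chi\big(\CB(Y)_k\sq(E/\gen\ph)\big).
$$
At $j=0$ the binomial coefficient is $(-1)^k$, and we apply (E3) and Lemma \ref{contr}(c).
The last formula says that the $r$-th difference of $p$ vanishes.
\end{proof}

\section{The Ihara formula}

\begin{definition}
A \emph{Garside action} is an action of a group $G$ on a locally finite shifted lattice $L$ with finite stabilizers and finitely many orbits, such that the shift is given by a central element $\ph\in G$.
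It comes with a homomorphism $\deg:G\to\Z$ and a strictly increasing function $h:L\to\R$ satisfying $h(gx)=h(x)+\deg g$.
\end{definition}

We put $\Ga=G/\gen\ph$ and $\delta=\deg\ph$, and we fix an integer $r\ge\max(1,\dim\CB(L))$.
The group $\Ga$ acts properly and cocompactly on $\CB(L)$.
For $g\in G$ and $x\in L$ the sequence $a_k=\max\{a:\ph^ax\le g^kx\}$ is superadditive and at most $k\deg(g)/\delta$.
It changes by a bounded amount when $x$ is changed. So
$$
\iota(g)=\lim_k a_k/k=\sup_k a_k/k
$$
exists and does not depend on $x$.
If $g$ is a lift of $\ga\in\Ga$, the \emph{length} of $\ga$ is
$$
\ell(\ga)=\lim_{k\to\infty}\frac1k\min\{\deg g': g'\text{ lifts }\ga^k,\ x\le g'x\}=\deg g-\delta\,\iota(g).
$$

The group $G_N$, obtained from $G$ by adjoining a central $N$-th root $\ph_N$ of $\ph$, acts on $L_N$, and $G_N/\gen{\ph_N}=\Ga$.
Put $\deg\ph_N=\delta/N$ and $h(f)=\frac1N\sum_{i=0}^{N-1}h(f(i))$.
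Up to rescaling the degree this is again a Garside action, and for it the invariant $\iota$ of $g\ph_N^i$ is $N\iota(g)+i$.

Let $\om$ be a finite dimensional representation of $\Ga$, viewed also as one of $G_N$.
For $u>0$ define an operator on $C(L_N,\om)$ and its determinant by
$$
\Delta_N(u)F(x)=\sum_{x\le y\le\ph_Nx}\mu(x,y)\,u^{h(y)-h(x)}F(y),\qquad D_N(u)=\det\Delta_N(u).
$$
Conjugating by $u^{h(x)}$ on a set of representatives, one sees that $D_N$ is a Laurent polynomial in $u^{1/N}$.
By Proposition \ref{geom} it is a polynomial with constant term one.

\begin{theorem}[Ihara formula]\label{thmA}
The numbers $\iota(g)$ are rational with denominators at most $r+1$. Let $M$ be a common denominator.
Then $\chi(\Ga_\ga/\gen\ga)$ exists for every $\ga$ of infinite order, the series \eqref{zeta} converges for small $u>0$, and
$$
Z_\Ga(u)=\prod_{j=1}^r\left(\frac{D_{jM}(u)}{(1-u^{\delta/jM})^{\chi(\Ga,\om)}}\right)^{(-1)^{j-1}\binom rj}.
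$$
In particular, $Z_\Ga$ is a rational function of $u^{1/M}$.
\end{theorem}

We prepare the proof by two statements.
For Garside groups, the rationality of $\iota$ was shown by Lee and Lee \cite{LL}.

\begin{lemma}\label{iota}
The number $\iota(g)$ is rational with denominator at most $r+1$.
One has $P_g\ne\emptyset$ if and only if $\iota(g)\ge0$, and $g$ is tight if and only if $\iota(g)=0$.
\end{lemma}

\begin{proof}
Observe that if $x\le g^kx$, then $x\wedge gx\wedge\dots\wedge g^{k-1}x$ lies in $P_g$.

Choose $n/N<\iota(g)$ such that $[n/N,\iota(g))$ contains no fraction of denominator at most $r+1$.
On $L_N$ the element $g\ph_N^{-n}$ has positive $\iota$. By the observation there is $f\in L_N$ with $\ph_N^nf\le gf$.
The image of $f$ is a simplex of $\CB(L)$, so Lemma \ref{rot} gives $\ph^ax\le g^kx$ with $k\le r+1$ and $n/N\le a/k\le\iota(g)$.
Thus $\iota(g)=a/k$.

If this number is non-negative, then $x\le g^kx$ and $P_g\ne\emptyset$. The converse is clear.
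Finally, for $x\in P_g$ one has $\ph x\preceq x$ if and only if $\iota(g)>0$.
\end{proof}

The next proposition refines, by conjugacy classes, the principle that a graded Cartan determinant counts cyclic chains \cite{Igusa}.

\begin{proposition}\label{geom}
If $\deg g>0$, then $G_g/\gen g$ has finitely many orbits on $Y_g$, and the Euler characteristics of the stabilizers exist.
For small $u>0$ one has the absolutely convergent expansion
$$
-\log D_1(u)=\sum_{[g]:\ \deg g>0}\chi\big(Y_g\sq(G_g/\gen g)\big)\,\tr\om(g)\,u^{\deg g}.
$$
\end{proposition}

\begin{proof}
Let $K(x,y)=u^{h(y)-h(x)}$ if $x<y$, and zero otherwise.
By Lemma \ref{contr}(a), the elements covering $x$ lie in $[x,\ph x]$. So there are only finitely many orbits of covering pairs, and along each of them $h$ increases by at least some $\varepsilon>0$.
Therefore the number of $y\ge x$ with $h(y)\le h(x)+t$ is at most exponential in $t$.
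The same holds for the norms of the operators $\om(g)$, where $g$ moves a fixed representative to such a $y$.
Hence for small $u$ all sums below converge absolutely.
It also follows that there are finitely many $G$-orbits of pairs $(x,g)$ with $x\in P_g$ and given degree. So $G_g$ has finitely many orbits on $P_g$.

By M\"obius inversion and Lemma \ref{contr}(b) we have $\Delta_1=(1+K)^{-1}$.
Let $S_k(g)$ be the set of chains $x_0<\dots<x_k<gx_0$. Then \eqref{trace} gives
$$
-\log D_1(u)=\sum_{k\ge0}\frac{(-1)^k}{k+1}\tr K^{k+1}
=\sum_{[g]:\ \deg g>0}\tr\om(g)\,u^{\deg g}\sum_{k\ge0}\frac{(-1)^k}{k+1}\chi(S_k(g)\sq G_g).
$$
In such a chain one has $x_0\le x_i\le gx_0\le gx_i$, so it lies in a single equivalence class $B\subset P_g$.
The class $B$ is a locally finite shifted lattice \emph{with shift $g$}, and $S_k(g)$ is the disjoint union of the sets $B^{(k)}$.

Let $C$ be the stabilizer of $B$ in $G_g$.
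Then $C/\gen g$ acts properly and cocompactly on $\CB(B)$, which is contractible by Lemma \ref{contr}(c).
So the orbit of $B$ contributes
$$
\sum_k\frac{(-1)^k}{k+1}\chi(B^{(k)}\sq C)=\sum_k(-1)^k\chi\big(\CB(B)_k\sq(C/\gen g)\big)=\chi(C/\gen g)
$$
to the inner sum.
\end{proof}

\begin{proof}[Proof of the theorem]
By Lemma \ref{iota}, each $\ga\in\Ga$ has a unique lift $g\in G_M$ which is tight on $L_M$, and $\deg g=\ell(\ga)$.
If $\ga$ has infinite order, then $g$ fixes no element of $P_g$, so $\ell(\ga)>0$.

If $\ga$ has finite order, then $\deg g=0$, and so $g$ has finite order as well.
It then fixes pointwise every chain that it preserves.
The fixed elements of $g$ in $L_M$ form a shifted lattice, and the fixed set of $\ga$ in $\CB(L_M)$ is the complex of this lattice.
By Lemma \ref{contr}(c), formula \eqref{brown} applies.

Let $N=jM$. The lifts of $\ga$ to $G_N$ are the elements $g\ph_N^i$ for $i\in\Z$.
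They have different degrees, so no two are conjugate, and each has the full preimage $C_N$ of $\Ga_\ga$ as its centralizer.
We apply Proposition \ref{geom} to $L_N$ and sort the terms by $i$, using Lemma \ref{iota}.

If $i<0$, the set $Y_{g\ph_N^i}$ is empty.

If $i>0$, it is a point, and the weight is $\chi(C_N/\gen{g\ph_N^i})$.
For $\ga$ of infinite order this vanishes by (E2).
If $g^m=1$, then $C_N/\gen{g\ph_N^i}$ and $\Ga_\ga$ are quotients of $C_N/\gen{\ph_N^{im}}$ by groups of order $m$ and $im$. So the weight is $\chi(\Ga_\ga)/i$.
By \eqref{brown} these terms add up to $-\chi(\Ga,\om)\log(1-u^{\delta/N})$.

If $i=0$, only the $\ga$ of infinite order occur.
Put $Y=Y_g(L_M)$ and $E=C_M/\gen g$.
As $C_M$ has index $j$ in $C_N$, the weight is $p_\ga(j)=\frac1j\chi(Y_j\sq E)$ by \eqref{subdiv}. Thus
\begin{equation}\label{main}
-\log\frac{D_{jM}(u)}{(1-u^{\delta/jM})^{\chi(\Ga,\om)}}=\sum_{[\ga]\text{ of infinite order}}p_\ga(j)\,\tr\om(\ga)\,u^{\ell(\ga)}.
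\end{equation}
We have $E/\gen{\ph_M}=\Ga_\ga/\gen\ga$. So the formula follows from Proposition \ref{poly} once we know that $\dim\CB(Y)<r$.

Lift a $k$-simplex of $\CB(Y)$ to a chain $x_0<\dots<x_k<x_{k+1}=\ph_Mx_0$ in $P_g$, and put $z_i=gx_i\wedge x_{i+1}$.
Then $z_i$ is equivalent to $x_i$, so $x_i\le z_i<x_{i+1}$.
If $z_i=x_i$ for all $i$, descending induction gives $gx_0\wedge\ph_Mx_0\le x_i$ for all $i$. For $i=0$ this contradicts Lemma \ref{contr}(a).
So the chain can be refined, and $k<\dim\CB(L_M)\le r$.

Finally, $Z_\Ga$ is a power series in $u^{1/M}$ and a rational function of a root of $u$. Hence it is rational in $u^{1/M}$.
\end{proof}

\section{Helly groups}

Let $X$ be a connected graph, identified with its vertex set, with metric $d$ and closed balls $B(v,s)$, $s\in\N_0$.
It is a \emph{Helly graph} if every family of pairwise intersecting balls has a common vertex.
A \emph{Helly group} is a group $\Ga$ acting on a locally finite Helly graph with finite stabilizers and finitely many orbits.
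We fix such an action and a vertex $o$, and put
$$
\ell(\ga)=\lim_{k\to\infty}d(o,\ga^ko)/k.
$$
We use two facts from \cite{CCGHO}.
\begin{enumerate}[(H1)]
\item The clique complex of a locally finite Helly graph is contractible, and so is the fixed set in it of any finite group of automorphisms. In particular, \eqref{brown} holds for $\Ga$.
\item For $N\in\N$, let $X_N$ be the set of all $f:X\to\N_0$ with
$$
f(v)=\max_{w}\big(Nd(v,w)-f(w)\big)\quad\text{for all }v.
$$
Then $d_N(f,f')=\max|f-f'|=\max(f-f')$ is the metric of a Helly graph on $X_N$, the \emph{Helly hull} of $(X,Nd)$. The map $v\mapsto Nd(v,\cdot)$ embeds $(X,Nd)$ isometrically, and $d_N(f,v)=f(v)$.
\end{enumerate}

A \emph{round set} is a non-empty intersection $A=\bigcap_iB(v_i,s_i)$ of one or more balls. It is a finite Helly graph.
The Helly property gives the following two rules for its $n$-neighborhood $B(A,n)$.
First,
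\begin{equation}\label{nbhd}
B(A,n)=\bigcap_iB(v_i,s_i+n).
\end{equation}
Second, for a clique $\rho$ and $n\ge1$,
\begin{equation}\label{one}
\rho\subset B(A,n)\quad\Longleftrightarrow\quad A\cap\bigcap_{z\in\rho}B(z,n)\ne\emptyset.
\end{equation}
The \emph{hull} of a clique $\rho$ is the smallest round set containing it.
It is again a clique, because $B(w,1)\supset\rho$ for every $w$ in the hull.

On the set of round cliques we define kernels $R_n$ for $n\ge0$ by
$$
R_n(\sigma,\rho)=\begin{cases}1&\rho\subset B(\sigma,n),\\0&\text{otherwise}.\end{cases}
$$
They act on the $\om$-equivariant functions.
By Lemma \ref{hull} below the same definition applies to $X_N$, and we put
$$
D_N(u)=\det\big(R_0-u^{1/N}R_1\mid X_N\big).
$$

\begin{theorem}[Ihara formula for Helly groups]\label{thmB}
The lengths $\ell(\ga)$ have a common denominator $M$.
Let $r\ge1$ be a bound for the valencies of $X_M$.
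Then $\chi(\Ga_\ga/\gen\ga)$ exists for every $\ga$ of infinite order, the series \eqref{zeta} converges for small $u>0$, and
$$
Z_\Ga(u)=\prod_{j=1}^r\left(\frac{D_{jM}(u)}{(1-u^{1/jM})^{\chi(\Ga,\om)}}\right)^{(-1)^{j-1}\binom rj}.
$$
In particular, $Z_\Ga$ is a rational function of $u^{1/M}$.
\end{theorem}

To apply Section 2, let $L(X)$ be the set of all functions $X\to\Z$ which are suprema of functions $d(\cdot,v)+c$ with $v\in X$ and $c\in\Z$.
Each of these is $1$-Lipschitz and differs from $d(\cdot,o)$ by a bounded amount.
So $L(X)$ is a shifted lattice with $\ph f=f+1$.
The join is the maximum, and the meet is the supremum of the common lower bounds.
In general $\Ga\times\gen\ph$ has infinitely many orbits on $L(X)$, so Theorem \ref{thmA} does not apply.
We will show that the lattices $Y_g$ nevertheless have the required finiteness properties.

For $n\ge1$ put
$$
\Min_n(\ga)=\{x\in X: d(x,\ga x)\le n\}.
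$$

\begin{lemma}\label{min}
Let $B(v_i,s_i)$ be a non-empty family of balls with
$$
d(v_i,\ga^jv_l)\le s_i+s_l+|j|n\quad\text{for all }i,l\text{ and all }j\in\Z.
$$
Then these balls have a common vertex in $\Min_n(\ga)$.
The hypothesis holds for pairwise intersecting balls with centers in $\Min_n(\ga)$.
\end{lemma}

\begin{proof}
Call a round set $A$ \emph{stable} if $\ga A\cup\ga^{-1}A\subset B(A,n)$.
The set $\bigcap_{i,j}B(\ga^jv_i,s_i+|j|n)$ is non-empty by the Helly property, and it is stable by \eqref{nbhd}.
Let $A$ be a minimal stable subset of it, and let $m$ be its diameter.

Assume $m\ge2$. Then $A'=A\cap\bigcap_{z\in A}B(z,m-1)$ is non-empty by the Helly property, and $A'\ne A$.
Let $x\in A'$ and $z\in A$.
As $\ga^{\mp1}z$ is within $n$ of $A$, we have $d(\ga^{\pm1}x,z)\le m-1+n$.
By \eqref{nbhd} the set $A'$ is stable, a contradiction.

So $A$ is a clique. By \eqref{one} some $x\in A$ is within $n$ of all of $\ga A$, in particular of $\ga x$.
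The last assertion is the triangle inequality.
\end{proof}

Subdivisions of Helly graphs and the bound on denominators in the next lemma are due to Haettel \cite{Haettel}, building on Lang \cite{Lang}.
We give a proof in the form needed here.

\begin{lemma}\label{hull}
\begin{enumerate}[\rm (a)]
\item The graph $X_N$ is locally finite, and $\Ga$ acts on it with finite stabilizers and finitely many orbits. There is $t$, independent of $N$, such that every $f\in X_N$ takes at most $t$ values modulo $N$.
\item There is a $\Ga$-equivariant isomorphism $L(X_N)\cong L(X)_N$ of shifted lattices.
\item The number $\ell(\ga)$ is rational with denominator at most $t$, and $d(o,\ga^ko)-|k|\ell(\ga)$ is bounded for $k\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\in X_N$. The balls $B(v,\lceil f(v)/N\rceil)$ intersect pairwise, and a common vertex $z$ satisfies $f(z)<N$.
For any $z$ with this property write $|v|=d(z,v)$, and put
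$$
(v,w)=|v|+|w|-d(v,w),\qquad a(v)=N|v|-f(v).
$$
Then $|a(v)|<N$, and $a(v)=\min_w(N(v,w)-a(w))$ by (H2).
The minimum cannot be attained where $(v,w)\ge2$. So $a(v)$ depends only on the function $w\mapsto\min((v,w),2)$.

Let $|v|\ge2$ and $i=1,2$. By the Helly property, $(v,w)\ge i$ holds if and only if $B(v,|v|-i)\cap B(z,i)$ meets $B(w,|w|)$.
So that function is determined by two subsets of $B(z,2)$.
Hence $X$ splits into at most $t$ parts, depending only on $z$, on which $a$ is constant. Here $t$ depends only on the maximal valency of $X$.
This proves the second claim.
It also shows that for each $z$ there are only finitely many $f$ with $d_N(f,z)<N$, which gives the first.

(b) By (H2), every $b\in L(X_N)$ is a supremum of functions $d_N(\cdot,v)+c$ with $v\in X$.
If such a function is at most $b$ on $X$, then it is so on $X_N$.
Indeed, any $x\in X_N$ lies on a geodesic from $v$ to some $w\in X$, and so
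$$
b(x)\ge b(w)-d_N(x,w)\ge d_N(x,v)+c.
$$
Thus restriction identifies $L(X_N)$ with the ordered set of all $\Z$-valued suprema of functions $Nd(\cdot,v)+c$ on $X$.
The map $b\mapsto(\lfloor(b+i)/N\rfloor)_{i\in\Z}$ sends this set to $L(X)_N$ and respects the shifts. Its inverse is $f\mapsto\max_i(Nf(i)-i)$.

(c) Choose $n/N>\ell(\ga)$ such that $(\ell(\ga),n/N]$ contains no fraction of denominator at most $t$.
Lemma \ref{min}, applied to one large ball in $X_N$, gives $f\in X_N$ with $f-n\le\ga f$.
By (a), the sequence $\lfloor(f+i)/N\rfloor$ in $L(X)$ meets at most $t$ orbits of $\ph$.
Lemma \ref{rot} gives $e\in L(X)$ and $k\le t$ with $e-a\le\ga^ke$ and $a/k\le n/N$.
Then $e(\ga^{km}o)\le e(o)+ma$ for all $m\ge0$, so $d(o,\ga^jo)-|j|a/k$ is bounded above.
Therefore $\ell(\ga)\le a/k$, and equality holds by the choice of $n/N$.
The lower bound $d(o,\ga^jo)\ge|j|\ell(\ga)$ follows from subadditivity.
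\end{proof}

We make $\Min_n(\ga)$ a graph by joining distinct $x,x'$ if
$$
d(x,x')\le1,\qquad d(x,\ga x')\le n,\qquad d(x',\ga x)\le n.
$$
Let $\Pi_n(\ga)$ be its set of components.
The group $\Ga_\ga$ acts on this graph with finitely many orbits, since there are finitely many $\Ga$-orbits of pairs $(x,\ga')$ with $d(x,\ga'x)\le n$.

\begin{lemma}\label{comp}
The components of $\Min_n(\ga)$ are Helly graphs.
Two vertices $x,x'$ lie in the same component if and only if $d(x,\ga^{k}x')\le kn$ and $d(x',\ga^kx)\le kn$ for some $k\ge0$.
\end{lemma}

\begin{proof}
For $x,x'\in\Min_n(\ga)$ let $d'(x,x')\le\infty$ be the least $k\ge0$ such that
$$
d(x,\ga^jx')\le k+|j|(n-1)\quad\text{for all }|j|\le k.
$$
If this holds for $k$, then it holds for $k+1$.
Splitting $j$ into two summands of the same sign, one sees that $d'$ satisfies the triangle inequality.
The edges of $\Min_n(\ga)$ are the pairs with $d'=1$.

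Let $x_i$ and $k_i\ge 0$ be given with $d'(x_i,x_l)\le k_i+k_l$.
Then the balls $B(\ga^jx_i,k_i+|j|(n-1))$ for $|j|\le k_i$ intersect pairwise.
By Lemma \ref{min} there is $z\in\Min_n(\ga)$ with $d'(z,x_i)\le k_i$ for all $i$.
The case of two points shows that $d'$ is the path metric, and the general case is the Helly property.

If $d'(x,x')\le k$, the cases $j=\pm k$ are the two inequalities of the lemma.
Conversely, these imply $d(x,\ga^jx')\le|j|n$ for all large $|j|$, so that $d'(x,x')$ is finite.
\end{proof}

\begin{proposition}\label{geomH}
For small $u$ one has the absolutely convergent expansion
$$
-\log\det(R_0-uR_1)=\sum_{n\ge1}\frac{u^n}n\sum_{[\ga]}\chi\big(\Pi_n(\ga)\sq\Ga_\ga\big)\,\tr\om(\ga),
$$
where $[\ga]$ runs through all conjugacy classes.
\end{proposition}

\begin{proof}
The operator $R_0$ is unipotent.
The entry $R_0^{-1}(\alpha,\beta)$ counts the chains $\beta=\sigma_0\subsetneq\dots\subsetneq\sigma_k=\alpha$ of round cliques with the sign $(-1)^k$.

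We claim that $R_nR_0^{-1}R_1=R_{n+1}$.
Fix $\sigma,\rho$ and put $A=B(\sigma,n)$ and $A'=\bigcap_{z\in\rho}B(z,1)$.
By \eqref{one}, the $(\sigma,\rho)$-entry on the left is the Euler characteristic of the poset of round cliques $\beta\subset A$ meeting $A'$.
The map $\beta\mapsto\beta\cap A'$ is a deformation retraction onto the poset of round cliques in $A\cap A'$.
Taking hulls shows that the latter is homotopy equivalent to the clique complex of $A\cap A'$, which is empty or contractible by (H1).
By \eqref{one} it is non-empty exactly when $\rho\subset B(\sigma,n+1)$. This proves the claim.

It follows that
$$
-\log\det(R_0-uR_1)=\sum_{n\ge1}\frac{u^n}n\tr(R_0^{-1}R_n).
$$
By \eqref{trace}, the coefficient of $\tr\om(\ga)$ in the trace counts the chains $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ with $\ga\sigma_k\subset B(\sigma_0,n)$.
They are taken modulo $\Ga_\ga$, with the sign $(-1)^k$, and divided by the order of the stabilizer.
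The number of terms and their size are at most exponential in $n$.
By \eqref{one}, the condition on the chain says that
$$
W=\{x\in\sigma_0: d(x,\ga z)\le n\text{ for all }z\in\sigma_k\}
$$
is non-empty.
So we may instead count pairs of a chain and a non-empty subset $c\subset W$, with the sign $(-1)^{k+|c|-1}$.

For fixed $c$, the chains in question are those of the finite poset of round cliques $\sigma$ with
$$
c\subset\sigma\subset\bigcap_{x\in c}B(\ga^{-1}x,n).
$$
This poset is non-empty if and only if $c$ is a clique of the graph $\Min_n(\ga)$, and then the hull of $c$ is its least element.
So we are left with the count of the cliques $c$ of $\Min_n(\ga)$ with the sign $(-1)^{|c|-1}$.
By Lemma \ref{comp}, (H1) and (E3) it equals $\chi(\Pi_n(\ga)\sq\Ga_\ga)$.
\end{proof}

\begin{lemma}\label{ident}
Assume $\Min_n(\ga)\ne\emptyset$ and let $g=\ga\ph^n$ act on $L(X)$.
Then $x\mapsto f_x=d(\cdot,x)$ induces a bijection $\Pi_n(\ga)\to Y_g$.
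If $y$ is the class of $f_z$ and $m\ge0$, the interval $[y,\ph^my]$ has at most $|B(z,m)|$ elements.
\end{lemma}

\begin{proof}
The inequality $f_x\le g^kf_{x'}$ is equivalent to $d(x,\ga^kx')\le kn$.
So the map is well-defined and injective by Lemma \ref{comp}.
Let $z\in\Min_n(\ga)$ and $f\in P_g$ with $|f-f_z|\le m$.
Both remaining claims follow if we find $x\in\Min_n(\ga)\cap B(z,m)$ such that $f_x$ is equivalent to $f$.

For $e\in L(X)$ put $e^*(w)=\max_v(d(v,w)-e(v))$.
This operation reverses the order, and $f_x^*=f_x$. Also $e^{**}=e$, because $e^{**}$ is the supremum of the functions $d(\cdot,w)+c$ below $e$.
Choose $k\ge m$ and put $s=g^kf$ and $s'=(g^{-k}f)^*$. Then
\begin{align*}
s(v)&=f(\ga^{-k}v)+kn\ge d(v,\ga^kz),& s&\ge f\ge f_z-m,\\
s'(w)&=f^*(\ga^kw)+kn\ge d(w,\ga^{-k}z),& s'&\ge f^*\ge f_z-m.
\end{align*}
We check the hypothesis of Lemma \ref{min} for the family consisting of $B(z,m)$, all $B(v,s(v))$ and all $B(w,s'(w))$.
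For two balls of the same kind it follows from the left column and $d(z,\ga^jz)\le|j|n$.
For pairs involving $B(z,m)$ it follows from the right column.
It remains to show that
$$
d(v,\ga^jw)\le s(v)+s'(w)+|j|n.
$$
For $j\ge k$ this follows from the left column, as $|2k-j|\le j$.
For $j<k$ we have $g^{j-k}f\le s$, and so
$$
d(v,\ga^jw)\le(g^{j-k}f)(v)+(g^{j-k}f)^*(\ga^jw)\le s(v)+s'(w)-jn.
$$
Lemma \ref{min} now gives $x\in\Min_n(\ga)\cap B(z,m)$ with $f_x\le s$ and $f_x\le s'$.
Dualizing the second inequality we get $g^{-k}f\le f_x\le g^kf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{hull}(c) the number $M$ exists, and $\ell(\ga)=0$ holds exactly for the elements of finite order.
Let $N=jM$. We apply Proposition \ref{geomH} to $X_N$, where $\ga$ has length $N\ell(\ga)$.

If $n<N\ell(\ga)$, then $\Min_n(\ga)$ is empty.
Otherwise it is non-empty, by Lemma \ref{hull}(c) and Lemma \ref{min} for one large ball.

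If $n>N\ell(\ga)$, it is connected by Lemma \ref{comp}, so the weight is $\chi(\Ga_\ga)/n$.
By (E2) and \eqref{brown} these terms add up to $-\chi(\Ga,\om)\log(1-u^{1/N})$.

Let $n=N\ell(\ga)$, and put $n_0=M\ell(\ga)$.
The element $g=\ga\ph_M^{n_0}=\ga\ph_N^n$ is tight on $L(X)_M=L(X_M)$, because $d_M(x,\ga^kx)\ge kn_0$ for all $x$ and $k$.
Put
$$
Y=Y_g(L(X)_M),\qquad E=\big(\Ga_\ga\times\gen{\ph_M}\big)/\gen g.
$$
Then $\Ga_\ga$ has index $n_0$ in $E$, and $E/\gen{\ph_M}=\Ga_\ga/\gen\ga$.
By Lemma \ref{ident} for $X_M$, the lattice $Y$ is locally finite with finitely many $\Ga_\ga$-orbits.
The stabilizers in $\Ga_\ga$ act properly and cocompactly on Helly graphs, so their Euler characteristics exist.
Each interval $[y,\ph_My]$ has at most $r+1$ elements, whence $\dim\CB(Y)<r$.

Finally, Lemma \ref{ident} for $X_N$, Lemma \ref{hull}(b) and \eqref{subdiv} identify the set $\Pi_n(\ga)$ of $X_N$ with $Y_j$. So the weight is
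$$
\frac1{jn_0}\chi(Y_j\sq\Ga_\ga)=\frac1j\chi(Y_j\sq E).
$$
We have obtained \eqref{main} with $\delta=1$, and Proposition \ref{poly} completes the proof as before.
\end{proof}

\section{$\PGL_n$, braid groups and hyperbolic groups}

Let first $\Ga$ act properly and cocompactly on a locally finite tree, preserving the two types of vertices.
Let $L$ be the set of pairs $(v,i)$, where $i\in\Z$ is congruent modulo $2$ to the type of $v$.
We put $(v,i)\le(w,j)$ if $d(v,w)\le j-i$, and $h(v,i)=i$.
This gives a Garside action of $\Ga\times2\Z$ with $\delta=2$ and $r=M=1$, and $\ell$ is the translation length.
If $A$ is the adjacency operator and $Q+1$ the valency, then $\Delta_1=1-uA+u^2Q$.
Theorem \ref{thmA} becomes the formula of Ihara and Bass,
$$
Z_\Ga(u)=(1-u^2)^{-\chi(\Ga,\om)}\det(1-uA+u^2Q).
$$

Next let $F$ be a nonarchimedean local field with valuation ring $\mathcal O$, uniformizer $\varpi$ and $q$ residue classes.
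Let $\Ga\subset\PGL_n(F)$ be discrete and cocompact.
Its preimage $G$ in $\GL_n(F)/\mathcal O^\times$ has a Garside action on the set $L$ of $\mathcal O$-lattices in $F^n$, ordered by inclusion.
Here $\ph=\varpi^{-1}$, and $q^h$ is the volume.
The complex $\CB(L)$ is the Bruhat--Tits building.
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of a lift of $\ga$, with $|\lambda_n|$ minimal, then $\ell(\ga)=\sum_i\log_q|\lambda_i/\lambda_n|$.
With the usual Hecke operators $A_k$ one has
$$
\Delta_1(u)=\sum_{k=0}^n(-1)^kq^{k(k-1)/2}A_ku^k,
$$
so $D_1$ is the Hecke determinant which occurs in \cite{KL,KLW,KY}.

\begin{corollary}
For every $n\ge2$ and every discrete cocompact $\Ga\subset\PGL_n(F)$, the Ihara formula of Theorem \ref{thmA} holds with $\delta=n$, $r=n-1$ and $M=\operatorname{lcm}(1,\dots,n)$.
\end{corollary}

Every building of type $\widetilde A_{n-1}$ is the complex of a shifted lattice \cite{Hirai}.
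So the formula also holds for type-preserving cocompact lattices of exotic buildings.

The braid group $B_n$ has a Garside action on itself, where $x\le y$ means that $x^{-1}y$ is a positive braid.
The shift is the full twist, which generates the center for $n\ge3$, and $h=\deg$ is the exponent sum.

\begin{corollary}
Let $\Ga$ be the quotient of $B_n$ by its center, $n\ge3$, and let $\ell$ be the stable length with respect to positive words in the Artin generators.
Then the Ihara formula holds with $\delta=n(n-1)$ and $r=\delta-1$.
\end{corollary}

Theorem \ref{thmB} applies to groups acting properly and cocompactly on CAT(0) cube complexes and to type-preserving uniform lattices in buildings of type $\widetilde C_n$ \cite{CCGHO}.
It also applies to Artin groups of type FC \cite{HO}.
If $\Ga$ is hyperbolic, the Helly hull of its Cayley graph for any finite generating set is locally finite and cocompact, and contains the Cayley graph isometrically \cite{Lang,CCGHO}.

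\begin{corollary}
Let $\Ga$ be a hyperbolic group, and let $\ell$ be the stable word length for any finite generating set.
Then $Z_\Ga$ is given by the Ihara formula of Theorem \ref{thmB}.
If $\Ga$ is torsion-free, then
$$
Z_\Ga(u)=\prod_{[\ga_0]\ \mathrm{primitive}}\det\big(1-\om(\ga_0)u^{\ell(\ga_0)}\big),
$$
so this Euler product is a rational function of $u^{1/M}$.
\end{corollary}

\begin{proof}
In the torsion-free case each $\ga\ne1$ is $\ga_0^m$ for a unique primitive $\ga_0$ and a unique $m\ge1$, and $\Ga_\ga=\gen{\ga_0}$.
So the weight of $\ga$ is $1/m$.
\end{proof}

{\bf Remark:}
The weights cannot be omitted.
The group $\Z^2$ acts on the Helly graph given by the maximum norm, and its unweighted Euler product is $\prod_n(1-u^n)^{8\phi(n)}$, with Euler's function $\phi$.
This tends to zero faster than any power of $1-u$ as $u\to1$, so it is not rational.
On the other hand, by (E2) the function $Z_\Ga$ does not see the classes whose centralizer has $\Z^2$ in its center.
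We do not extend the several-variable series of \cite{DK}, which counts those classes, and we do not treat buildings of exceptional type.

\end{document}
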